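\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dM}{\partial M}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lie}[1]{\mathcal{L}_{#1}g}
\newcommand{\cc}{\operatorname{Curl}\operatorname{Curl}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title{On Saint-Venant compatibility in constant curvature:\\ a short proof in Beltrami coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Leder characterized the Lie derivatives of the metric on a compact manifold with boundary and constant sectional curvature, using an elliptic theory for a fourth-order operator on double forms. We give a short proof of their theorem for every dimension and topology, in smooth and in Sobolev regularity. After division by a scalar weight, the two operators in the theorem have constant coefficients in Beltrami coordinates. The analysis then reduces to two textbook facts of Euclidean elasticity: Korn's inequality and regularity for the traction problem. The proof also bounds the dimension of the obstruction space in terms of the fundamental group. We deduce their existence theorems for stresses and for stress potentials.
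\end{abstract}

\section{Introduction}

The classical Saint-Venant problem asks which symmetric matrix fields $t$ on a domain in $\R^d$ have the form
\[
t_{ij}=e(v)_{ij}:=\partial_iv_j+\partial_jv_i .
\]
Write $\Alt(T_{ijkl})=T_{ijkl}-T_{jikl}-T_{ijlk}+T_{jilk}$. On a simply-connected domain, they are the fields annihilated by
\[
(\cc t)_{ijkl}=\Alt(\partial_i\partial_kt_{jl}).
\]

In this paper the domain is replaced by a compact, connected, $d$-dimensional Riemannian manifold $(M,g)$ with smooth boundary and constant sectional curvature $K$. The counterparts of $e$ and $\cc$ are
\[
(\Lie{Y})_{ij}=\nabla_iY_j+\nabla_jY_i
\qquad\text{and}\qquad
(\bH\sigma)_{ijkl}=\Alt\bigl(\nabla_i\nabla_k\sigma_{jl}+Kg_{ik}\sigma_{jl}\bigr).
\]
Spheres have $K>0$; the constant $\kappa$ of \cite{KL21b} is $-K$.

\paragraph{The Saint-Venant problem}
Let $\Theta^1(M)$ be the space of symmetric $2$-tensors that are smooth up to the boundary. Let $n$ be the outer unit normal, let $(\delta\sigma)_i=-\nabla^j\sigma_{ij}$, and set
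\[
\N=\{\nu\in\Theta^1(M)~:~\bH\nu=0,\quad\delta\nu=0,\quad i_n\nu=0\text{ on }\dM\}.
\]
This is the module $\mathcal{SBH}^1_{\mathrm{NN}}(M)$ of \cite{KL21b}, as we check in Section~\ref{sec:compare}. Our purpose is to reprove the theorem of Kupferman and Leder \cite[Section~1 and Theorems~4.1--4.2]{KL21b}:

\begin{quote}
A tensor $\sigma\in\Theta^1(M)$ equals $\Lie{Y}$ for a smooth vector field $Y$ exactly when
\[
\bH\sigma=0\qquad\text{and}\qquad\sigma\perp_{L^2}\N .
\]
The same holds with $\sigma\in W^{s,p}$ and $Y\in W^{s+1,p}$. The space $\N$ is finite-dimensional, and it is trivial when $M$ is simply-connected.
\end{quote}

In \cite{KL21b} the exponent satisfies $p\ge2$, and the triviality of $\N$ is proved for $K\ge0$. The argument below covers all $1<p<\infty$ and all $K$ at once.

\paragraph{Earlier proofs}
The proof in \cite{KL21b} rests on a decomposition of symmetric double forms. That decomposition comes from the ellipticity of a fourth-order boundary-value problem, established in a separate paper \cite{KL21a}. A later proof \cite{KL23} extends to arbitrary metrics and uses the calculus of pseudodifferential boundary-value problems.

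A second line of work begins with Calabi \cite{Cal61}, who placed the two operators in a locally exact complex. Its smooth cohomology is that of the sheaf of Killing fields \cite{Kha17}. Local exactness is now usually proved by prolonging the Killing equation to a flat connection on $\Lambda^1\oplus\Lambda^2$ and comparing with the twisted de Rham complex \cite{Eas00,CELM21}. Arnold and Hu \cite{AH21} and \v{C}ap and Hu \cite{CH22} carried this method over to Sobolev spaces on Euclidean domains, using the de Rham theory of Costabel and McIntosh \cite{CM10}. Geymonat and Krasucki \cite{GK09} had treated three-dimensional Euclidean domains in $L^2$.

\paragraph{The present proof}
Near each point of $M$, including boundary points, there are coordinates and a positive function $u$ such that
\begin{equation}\label{eq:key}
\Lie{Y}=u^2\,e(u^{-2}Y^\flat)
\qquad\text{and}\qquad
\bH\sigma=u^2\,\cc(u^{-2}\sigma).
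\end{equation}
Thus the compatibility condition survives mollification, and the elementary Euclidean lemma gives local potentials even for $\sigma\in L^p$. Local potentials differ by Killing fields. Since Killing fields are smooth, a partition of unity reduces the Sobolev theorem to the smooth one, which follows from one traction problem. Since they form a finite-dimensional space, so does $\N$.

Unlike \cite{KL21b,KL23}, this proof of the theorem uses no elliptic problem involving $\bH$. Unlike the second line of work, it uses no prolongation of the Killing equation, no comparison of complexes, and no de Rham theory in Sobolev spaces. The two analytical results that it quotes, Theorems~\ref{thm:korn} and~\ref{thm:reg}, are Euclidean and do not mention compatibility.

The individual ideas are not new. The coordinates are Beltrami's. The identities \eqref{eq:key} express the projective invariance of the elasticity complex, explained by Eastwood \cite{Eas00}; the first also underlies the infinitesimal Pogorelov map \cite[Section~4.3]{FS16}. The splitting in Lemma~\ref{lem:traction} is that of Berger and Ebin \cite{BE69}, with a boundary. The patching is the usual \v{C}ech--de Rham device, and the continuation of potentials around loops goes back to Volterra \cite{Vol07}. Our contribution is to combine them so that they replace the elliptic theory of \cite{KL21a}. All of them are proved below.

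\paragraph{Stress equations and stress potentials}
Two further problems are treated in \cite{KL21b}. We recover the theorem on the linearized stress equations, with its Sobolev estimate, and the existence of smooth stress potentials. These applications quote some additional standard results, stated where they are used. We do not revisit the gauge conditions and $W^{s,p}$ bounds for stress potentials.

\paragraph{The structure of this paper}
Section~2 collects the Euclidean facts, and Section~3 transfers them to $M$. Section~4 proves the theorem. The two applications occupy Sections~5 and~6, on which the theorem does not depend.

\section{Symmetric gradients in Euclidean domains}

Throughout, $s\ge0$ is an integer and $1<p<\infty$. We write $\|\cdot\|_{s,p}$ for the $W^{s,p}$ norm and $\bra\cdot,\cdot\ket$ for the $L^2$ pairing. Differential equations for Sobolev sections are understood in the sense of distributions in the interior.

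Every distribution $v$ satisfies
\begin{equation}\label{eq:second}
2\,\partial_i\partial_jv_k=\partial_ie(v)_{jk}+\partial_je(v)_{ik}-\partial_ke(v)_{ij}.
\end{equation}
On a connected open set, the solutions of $e(v)=0$ are therefore the \emph{rigid motions} $v=b+Ax$ with $A$ skew-symmetric. They form a space of dimension $d(d+1)/2$.

By a \emph{cell} we mean the image of a bounded convex open set in $\R^d$ under a diffeomorphism defined near its closure. Cells are Lipschitz domains, and the Poincar\'e lemma holds on their closures.

\begin{lemma}[Saint-Venant]\label{lem:flat}
Let $t$ be a smooth symmetric matrix field on the closure of a cell, with $\cc t=0$. Then $t=e(v)$ for some $v$ that is smooth on the closure.
\end{lemma}

\begin{proof}
The hypothesis says that the $1$-forms $(\partial_it_{jl}-\partial_jt_{il})\,dx^l$ are closed. Choose primitives $a_{ij}=-a_{ji}$. Then
\[
\partial_l(t_{ij}+a_{ij})=\partial_lt_{ij}+\partial_it_{jl}-\partial_jt_{il}
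\]
is symmetric in $i$ and $l$. Hence $t_{ij}+a_{ij}=2\,\partial_iv_j$ for some functions $v_j$. Take the symmetric part.
\end{proof}

We quote two classical theorems. In both, $U\subset\R^d$ is a bounded Lipschitz domain.

\begin{theorem}[Korn's inequality, e.g.\ \cite{DM04}]\label{thm:korn}
Every $v\in W^{1,p}(U;\R^d)$ satisfies
\[
\|v\|_{1,p}\lesssim\|e(v)\|_{0,p}+\|v\|_{0,p}.
\]
\end{theorem}

By Rellich's theorem, $\|e(v)\|_{0,p}$ is then an equivalent norm on $W^{1,p}$ modulo rigid motions.

\begin{theorem}[Regularity for the traction problem]\label{thm:reg}
Let $C$ be an inner product on symmetric matrices, depending smoothly on $x\in\overline U$. Let $O\subset\R^d$ be an open set such that $\partial U\cap O$ is smooth or empty. Suppose that $f,b$ are smooth and that $v\in W^{1,2}(U;\R^d)$ satisfies
\[
\int_UC\bigl(e(v),e(w)\bigr)=\int_Uf\cdot w+\int_{\partial U}b\cdot w
\qquad\text{for all }w\in C_c^\infty(O;\R^d).
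\]
Then $v$ is smooth on $\overline U\cap O$.
\end{theorem}

This is a case of \cite[Theorems~4.16 and~4.18]{McL00}, whose coercivity hypothesis is Korn's inequality with $p=2$.

\section{Symmetric tensors in constant curvature}

\subsection{Construction of the coordinates}

The next lemma is Beltrami's theorem. We include a proof because we need it at boundary points.

\begin{lemma}\label{lem:chart}
Near every point of $M$ there are coordinates $x^1,\dots,x^d$ and a smooth function $u>0$ such that, with $\phi_i=\partial_i\log u$,
\begin{equation}\label{eq:chart}
\Gamma^k_{ij}=\delta^k_i\phi_j+\delta^k_j\phi_i
\qquad\text{and}\qquad
Kg_{ij}=\phi_i\phi_j-\partial_i\phi_j .
\end{equation}
\end{lemma}

\begin{proof}
The connection $D_X(f,V)=(Xf-g(X,V),\,\nabla_XV+KfX)$ on $\R\oplus TM$ has curvature
\[
(f,V)\mapsto\bigl(0,\;R(X,Y)V-Kg(Y,V)X+Kg(X,V)Y\bigr)=0 .
\]
On a coordinate ball or half-ball it therefore has parallel sections with any prescribed value at the given point. In other words, the equation $\nabla^2f=-Kfg$ can be solved with prescribed $f$ and $df$ at that point. Choose solutions $u,u^1,\dots,u^d$ such that, there, $u=1$, $u^k=0$, and the $du^k$ form a basis. Nearby, $u>0$ and the functions $x^k=u^k/u$ are coordinates. Moreover,
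\[
0=\nabla^2(ux^k)+Kux^kg=u\,\nabla^2x^k+du\otimes dx^k+dx^k\otimes du .
\]
Since $(\nabla^2x^k)_{ij}=-\Gamma^k_{ij}$, this is the first identity. The second follows from
$-Kg_{ij}=u^{-1}(\nabla^2u)_{ij}=\partial_i\phi_j+\phi_i\phi_j-\Gamma^k_{ij}\phi_k$.
\end{proof}

\begin{proposition}\label{prop:key}
The identities \eqref{eq:key} hold in these coordinates. In particular, $\bH\Lie{Y}=0$ for every $Y$, and $\bH\sigma$ has the symmetries of a curvature tensor.
\end{proposition}

\begin{proof}
For $Y^\flat=u^2v$, \eqref{eq:chart} gives
\[
\nabla_iY_j=u^2(\partial_iv_j+\phi_iv_j-\phi_jv_i).
\]
Symmetrizing yields the first identity.

For $\sigma=u^2t$, we find $\nabla_k\sigma_{jl}=u^2(\partial_kt_{jl}-\phi_jt_{kl}-\phi_lt_{jk})$. Hence
\[
\nabla_k\sigma_{jl}-\nabla_l\sigma_{jk}=u^2B_{jkl},
\qquad
B_{jkl}=(\partial_k+\phi_k)t_{jl}-(\partial_l+\phi_l)t_{jk}.
\]
Differentiating again,
\[
u^{-2}\,\nabla_i(u^2B)_{jkl}=\partial_iB_{jkl}-(\phi_iB_{jkl}+\phi_jB_{ikl})-\phi_kB_{jil}+\phi_lB_{jik}.
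\]
Antisymmetrize in $i$ and $j$. The parenthesis drops out, and $B_{jil}-B_{ijl}=B_{lij}$. Therefore
\begin{align*}
u^{-2}\Alt(\nabla_i\nabla_k\sigma_{jl})
&=\partial_iB_{jkl}-\partial_jB_{ikl}-\phi_kB_{lij}+\phi_lB_{kij}\\
&=\Alt\bigl(\partial_i(\partial_kt_{jl}+\phi_kt_{jl})-\phi_k(\partial_it_{jl}+\phi_it_{jl})\bigr)\\
&=\Alt\bigl(\partial_i\partial_kt_{jl}-Kg_{ik}t_{jl}\bigr),
\end{align*}
where the last step uses \eqref{eq:chart}. This is the second identity. As identities between differential operators, both hold for distributions as well.
\end{proof}

\subsection{Local potentials}

A \emph{patch} about an interior point is a small ball in the coordinates of Lemma~\ref{lem:chart}. At a boundary point, take $du^d$ to be the inward conormal. Then $M$ is locally given by $x^d\ge h(x')$, where $x'=(x^1,\dots,x^{d-1})$, $h(0)=0$ and $dh(0)=0$. We shrink the chart so that $|dh|\le\frac12$, and define a patch to be a small set of the form
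\[
U=\{|x'|<r,\quad h(x')\le x^d<h(x')+r\}.
\]
In both cases $U$ is open in $M$, has compact closure in the chart, and $U\setminus\dM$ is a cell. We call $Y$ a \emph{potential} of $\sigma$ if $\Lie{Y}=\sigma$.

\begin{lemma}\label{lem:local}
Let $U$ be a patch.
\begin{enumerate}
\item[(a)] A distributional Killing field on a connected open subset of $U$ is smooth, and extends uniquely to a Killing field on $U$. These fields form a space of dimension $d(d+1)/2$.
\item[(b)] A symmetric tensor $\sigma\in W^{s,p}(M)$ with $\bH\sigma=0$ has a potential in $W^{s+1,p}(U)$. If $\sigma$ is smooth, so is the potential.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $Y$ is a Killing field exactly when $u^{-2}Y^\flat$ is a rigid motion. This proves (a).

In (b), the field $t=u^{-2}\sigma$ satisfies $\cc t=0$, and we must solve $e(v)=t$. For smooth $t$ this is Lemma~\ref{lem:flat}. In general, let $t_\varepsilon(x)$ be the average of $t$ against a standard mollifier of radius $\varepsilon$ centered at $(x',x^d+2\varepsilon)$. For $x\in\overline U$ and small $\varepsilon$, this mollifier is supported in the chart and away from $\dM$, because $|dh|\le\frac12$. Thus $t_\varepsilon$ is smooth on $\overline U$, $\cc t_\varepsilon=0$, and $t_\varepsilon\to t$ in $L^p(U)$.

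By Lemma~\ref{lem:flat}, $t_\varepsilon=e(v_\varepsilon)$. By Korn's inequality, the $v_\varepsilon$ converge modulo rigid motions to some $v\in W^{1,p}(U)$, and $e(v)=t$. If $s\ge1$, then \eqref{eq:second} shows that $v\in W^{s+1,p}(U)$.
\end{proof}

\subsection{Decomposition of symmetric tensors}

For smooth $\sigma$ and $Y$, the divergence theorem gives
\begin{equation}\label{eq:green}
\bra\sigma,\Lie{Y}\ket=2\int_M(\delta\sigma)(Y)+2\int_{\dM}\sigma(n,Y).
\end{equation}
By density, it follows that
\begin{equation}\label{eq:perp}
\Lie{Y}\perp\N\qquad\text{for every }Y\in W^{1,p}(M).
\end{equation}
Call a section $\tau$ of $T^*M|_{\dM}$ \emph{balanced} if $\int_{\dM}\tau(\xi)=0$ for every Killing field $\xi$ on $M$. Section~4 uses the next lemma only with $\tau=0$.

\begin{lemma}\label{lem:traction}
Let $\chi\in\Theta^1(M)$, and let $\tau$ be smooth and balanced. Then there is a smooth vector field $Y$ such that
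\[
\delta(\chi-\Lie{Y})=0\qquad\text{and}\qquad i_n(\chi-\Lie{Y})=\tau .
\]
\end{lemma}

\begin{proof}
Summing Korn's inequality over finitely many patches, and using \eqref{eq:key}, we get $\|Y\|_{1,2}\lesssim\|\Lie{Y}\|_{0,2}+\|Y\|_{0,2}$. By Rellich's theorem, $\|\Lie{Y}\|_{0,2}$ is an equivalent norm on $W^{1,2}$ modulo Killing fields. Since $\tau$ is balanced, the Riesz representation theorem yields $Y\in W^{1,2}$ with
\[
\bra\Lie{Y},\Lie{Z}\ket=\bra\chi,\Lie{Z}\ket-2\int_{\dM}\tau(Z)
\qquad\text{for all }Z\in W^{1,2}.
\]
Apply \eqref{eq:green} to the term containing $\chi$. In each patch we obtain the equation of Theorem~\ref{thm:reg} for $v=u^{-2}Y^\flat$, with $C(t,t')=u^4\sqrt{\det g}\;g^{ik}g^{jl}t_{ij}t'_{kl}$. Hence $Y$ is smooth. The two assertions now follow from \eqref{eq:green} applied to $\chi-\Lie{Y}$, as $Z$ is arbitrary.
\end{proof}

\section{Saint-Venant compatibility}

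\subsection{The compatibility theorem}

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a compact, connected Riemannian manifold with boundary, of constant sectional curvature. Let $s\ge0$ be an integer and $1<p<\infty$.
\begin{enumerate}
\item[(a)] A symmetric tensor $\sigma\in W^{s,p}$ equals $\Lie{Y}$ for some $Y\in W^{s+1,p}$ if and only if $\bH\sigma=0$ and $\sigma\perp\N$. If $\sigma$ is smooth, so is $Y$.
\item[(b)] If $\pi_1(M)$ is generated by $m$ elements, then $\dim\N\le m\,d(d+1)/2$. In particular, $\N$ is finite-dimensional, and $\N=\{0\}$ when $M$ is simply-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The conditions are necessary by Proposition~\ref{prop:key} and \eqref{eq:perp}. Suppose that they hold. Cover $M$ by finitely many patches $U_a$, take potentials $Y_a$ from Lemma~\ref{lem:local}, and let $\rho_a$ be a subordinate partition of unity. Set $X=\sum_a\rho_aY_a\in W^{s+1,p}$. On $U_b$,
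\[
\sigma-\Lie{X}=\Lie{Y_b-X},
\qquad
Y_b-X=\sum_a\rho_a(Y_b-Y_a).
\]
Each $Y_b-Y_a$ is a Killing field on $U_a\cap U_b$, hence smooth. So $\sigma-\Lie{X}$ is smooth on $M$. Lemma~\ref{lem:traction} now gives a smooth $Z$ and a smooth $\nu$ with
\[
\sigma=\Lie{X+Z}+\nu,\qquad\delta\nu=0,\qquad i_n\nu=0 .
\]
Since $\bH\nu=\bH\sigma=0$, we have $\nu\in\N$. By \eqref{eq:perp}, $\bra\nu,\nu\ket=\bra\sigma,\nu\ket=0$. Thus $Y=X+Z$ is a potential of $\sigma$, and it is smooth if $\sigma$ is.

(b) Fix a point $o$ in a patch, and loops $\gamma_1,\dots,\gamma_m$ generating $\pi_1(M,o)$. Let $\mathfrak k$ be the space of germs of Killing fields at $o$, so that $\dim\mathfrak k=d(d+1)/2$.

Let $\nu\in\N$. By Lemma~\ref{lem:local}, $\nu$ has a potential on each patch, and every germ of a potential at a point of a patch extends uniquely to that patch. The germs of potentials of $\nu$ therefore form a covering space of $M$. In particular, they can be continued along paths, and the result depends only on the homotopy class.

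Let $Y_\nu$ be the unique germ of a potential at $o$ for which $v=u^{-2}Y_\nu^\flat$ satisfies $v(o)=0$ and $\partial_iv_j(o)=\partial_jv_i(o)$. Continuing it around $\gamma_i$ produces $Y_\nu+\xi_i$ with $\xi_i\in\mathfrak k$. This defines a linear map
\[
\N\to\mathfrak k^m,\qquad\nu\mapsto(\xi_1,\dots,\xi_m).
\]
If all the $\xi_i$ vanish, then $Y_\nu$ extends to a potential on all of $M$, and \eqref{eq:perp} gives $\bra\nu,\nu\ket=0$. So the map is injective. Finally, $\pi_1(M)$ is finitely generated because $M$ is compact, and we may take $m=0$ if it is trivial.
\end{proof}

\subsection{Comparison with the original formulation}\label{sec:compare}

It remains to match our notation with that of \cite{KL21b}, where $\dM\ne\emptyset$. For $\nu\in\Theta^1(M)$, write $\omega=\delta\nu$. The module $\mathcal{SBH}^1_{\mathrm{NN}}(M)$ is defined there by
\[
\bH\nu=0,\qquad d\omega=0,\qquad\delta\omega=0,\qquad i_n\nu=0,\qquad\mathfrak T^*\nu=0,\qquad\mathfrak F\nu=0 .
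\]
When $i_n\nu=0$, the definitions of the last two boundary operators read
\begin{align*}
\mathfrak T^*\nu&=-\omega(n),\\
2\,\mathfrak F\nu(X)&=(\nabla_n\nu)(X,n)-(\nabla_X\nu)(n,n)-\omega(X)-(\delta_0\nu_0)(X).
\end{align*}
Here $X$ is tangent to $\dM$, $\nu_0$ is the pullback of $\nu$ to $\dM$, and $\delta_0$ is the operator $\delta$ of the boundary. Since $i_n\nu=0$, all terms involving the second fundamental form vanish, so that
\[
(\nabla_X\nu)(n,n)=0
\qquad\text{and}\qquad
(\delta_0\nu_0)(X)=\omega(X)+(\nabla_n\nu)(X,n).
\]
Thus $\mathfrak F\nu(X)=-\omega(X)$, and the last two conditions say that $\omega$ vanishes at every point of $\dM$. On a connected manifold with nonempty boundary, a closed and coclosed form with this property is zero \cite[Section~3.4]{Sch95}. Hence $\mathcal{SBH}^1_{\mathrm{NN}}(M)=\N$.

In the Sobolev statement of \cite{KL21b}, the equation $\bH\sigma=0$ is written as $\sigma\perp\mathcal{SCC}^1(M)$. This space consists of the tensors $\bH^*\psi$, where $\bH^*$ is the formal adjoint and $\psi$ is smooth, with boundary conditions that cancel the boundary terms in Green's formula. Thus $\bra\zeta,\bH^*\psi\ket=\bra\bH\zeta,\psi\ket$ for all smooth $\zeta$. Taking $\psi$ supported in the interior shows that $\sigma\perp\mathcal{SCC}^1(M)$ implies $\bH\sigma=0$. Taking $\zeta=\Lie{Y}$ shows that $\Lie{Y}\perp\mathcal{SCC}^1(M)$, for smooth $Y$ and then by density for $Y\in W^{1,p}$. So Theorem~\ref{thm:main} contains both \cite[Theorem~4.1]{KL21b} and \cite[Theorem~4.2]{KL21b}.

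\section{Linearized stress equations}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:stress}
For smooth data $\mathcal R$ and $\tau$, the problem
\[
\delta\sigma=0,\qquad\bH\sigma=\mathcal R,\qquad i_n\sigma=\tau
\]
has a solution $\sigma\in\Theta^1(M)$ if and only if $\mathcal R\in\bH(\Theta^1(M))$ and $\tau$ is balanced. The solution is unique modulo $\N$.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:green}, and uniqueness from the definition of $\N$. If $\mathcal R=\bH\chi$, then the tensor $\chi-\Lie{Y}$ of Lemma~\ref{lem:traction} is a solution.
\end{proof}

\subsection{Sobolev estimates}

Here we quote two more standard results. First, every smooth $1$-form $\alpha$ on the closure of a cell has a smooth decomposition
\begin{equation}\label{eq:poincare}
\alpha=df+\beta,\qquad\|\beta\|_{k+1,p}\lesssim\|d\alpha\|_{k,p}\qquad(k\ge0).
\end{equation}
For convex domains this is given by the regularized Poincar\'e operator \cite{CM10}, and the statement is invariant under diffeomorphisms. Second, the traction problem is elliptic by Korn's inequality, and so satisfies the estimate of \cite{ADN64},
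\begin{equation}\label{eq:adn}
\|Y\|_{s+3,p}\lesssim\|\delta\Lie{Y}\|_{s+1,p}+\|i_n\Lie{Y}\|_{W^{s+2-1/p,p}(\dM)}+\|Y\|_{0,p}.
\end{equation}
Let $\Pi$ denote the $L^2$-orthogonal projection onto $\N$.

\begin{proposition}\label{prop:estimate}
For $p\ge2$, every symmetric tensor $\sigma\in W^{s+2,p}$ satisfies
\[
\|\sigma\|_{s+2,p}\lesssim\|\bH\sigma\|_{s,p}+\|\delta\sigma\|_{s+1,p}+\|i_n\sigma\|_{W^{s+2-1/p,p}(\dM)}+\|\Pi\sigma\|_{L^1}.
\]
\end{proposition}

\begin{proof}
First let $\sigma$ be smooth. In each patch $U_a$, repeat the proof of Lemma~\ref{lem:flat} for $t=u^{-2}\sigma$, using \eqref{eq:poincare} in place of the Poincar\'e lemma. The first integration leaves an error whose $W^{s+1,p}$ norm is $\lesssim\|\bH\sigma\|_{s,p}$. The exterior derivative of $(t_{ij}+a_{ij})\,dx^i$ is a linear combination of the components of this error. The second integration therefore gives
\[
\sigma=\Lie{Y_a}+\sigma_a,\qquad\|\sigma_a\|_{s+2,p}\lesssim\|\bH\sigma\|_{s,p}.
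\]
Put $E=\|\bH\sigma\|_{s,p}+\|\sigma\|_{s+1,p}$. By Korn's inequality and \eqref{eq:second}, we may subtract a Killing field so that $\|Y_a\|_{s+2,p}\lesssim E$. For $Y=\sum_a\rho_aY_a$, the tensor
\[
\sigma'=\sigma-\Lie{Y}=\sum_a\bigl(\rho_a\sigma_a-d\rho_a\otimes Y_a^\flat-Y_a^\flat\otimes d\rho_a\bigr)
\]
satisfies $\|\sigma'\|_{s+2,p}\lesssim E$. Inserting $\Lie{Y}=\sigma-\sigma'$ into \eqref{eq:adn} gives the asserted estimate with $\|\sigma\|_{s+1,p}$ in place of $\|\Pi\sigma\|_{L^1}$. This weaker estimate extends to $W^{s+2,p}$ by density.

Suppose that the asserted estimate fails. Then its right-hand side tends to zero along a sequence of unit vectors in $W^{s+2,p}$. By Rellich's theorem and the weaker estimate, a subsequence converges to a unit vector $\sigma$ for which the right-hand side vanishes. By Theorem~\ref{thm:main}, $\sigma=\Lie{Y}$. Then \eqref{eq:green}, extended by density, gives $\bra\sigma,\sigma\ket=0$, a contradiction.
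\end{proof}

Theorem~\ref{thm:stress} now extends to $\mathcal R=\bH\chi$ with $\chi\in W^{s+2,p}$ and to balanced $\tau\in W^{s+2-1/p,p}(\dM)$, for $p\ge2$. Indeed, approximate $\chi$ and $\tau$ by smooth data, preserving the finitely many balance conditions. By Proposition~\ref{prop:estimate}, the solutions orthogonal to $\N$ converge in $W^{s+2,p}$. Together with the estimate, this is \cite[Theorem~5.6]{KL21b}.

\section{Stress potentials}

We use the higher-order form of Theorem~\ref{thm:reg} \cite{Nir55,Fic72}. Let $V$ be a space of $W^{2,2}$ sections defined by the vanishing of some components on $\dM$. Let $Q$ be an integral bilinear form with smooth coefficients, of order two in each argument, such that $\|\zeta\|_{2,2}^2\lesssim Q(\zeta,\zeta)+\|\zeta\|_{0,2}^2$ on $V$. If $f$ is smooth and $\chi\in V$ satisfies $Q(\chi,\zeta)=\bra f,\zeta\ket$ for all $\zeta\in V$, then $\chi$ is smooth.

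An \emph{algebraic curvature} is a smooth $4$-tensor with the symmetries of a curvature tensor.

\begin{proposition}
Let $\sigma\in\Theta^1(M)$ be divergence-free. Assume that $f=\sigma-\bH^*\eta$ satisfies $i_nf=0$ and $f\perp\N$ for some algebraic curvature $\eta$. Then $\sigma=\bH^*\psi$ for an algebraic curvature $\psi$.
\end{proposition}

\begin{proof}
The identity $\bH\Lie{Y}=0$ is dual to $\delta\bH^*=0$. Hence $\delta f=0$, and by \eqref{eq:green}, $f$ is orthogonal to every $\Lie{Y}$. Let $V$ be the space of symmetric tensors $\zeta\in W^{2,2}$ with $i_n\zeta=0$, and set
\[
Q(\chi,\zeta)=\bra\bH\chi,\bH\zeta\ket+\bra\delta\chi,\delta\zeta\ket_{W^{1,2}}.
\]
By Proposition~\ref{prop:estimate}, $Q$ is an equivalent inner product on $V/\N$. Since $f\perp\N$, there is $\chi\in V$ with $Q(\chi,\zeta)=\bra f,\zeta\ket$ for all $\zeta\in V$. By the result just quoted, $\chi$ is smooth.

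Given any $\zeta\in\Theta^1(M)$, Lemma~\ref{lem:traction} provides $\zeta'=\zeta-\Lie{Y}\in V$ with $\delta\zeta'=0$. Then
\[
\bra\bH\chi,\bH\zeta\ket=Q(\chi,\zeta')=\bra f,\zeta'\ket=\bra f,\zeta\ket .
\]
Thus $\bH^*\bH\chi=f$, and we may take $\psi=\eta+\bH\chi$.
\end{proof}

\end{document}
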